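\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf}
\newcommand{\cls}{\mathsf}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Eq}{{\rm Eq}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Idempotent semifields and varieties of lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12K10, 16Y60, 03C05, 06F15, 06F05}

\begin{document}

\begin{abstract}
It is proved that every equation in the signature of lattice-ordered groups ($\ell$-groups) is equivalent, in all $\ell$-groups at once, to an equation that uses only join, multiplication, and the neutral element. The equational theories of classes of idempotent semifields therefore form a lattice that is dually isomorphic to the lattice of varieties of $\ell$-groups. Two finite basis problems are also settled: (i) the variety of all $\ell$-groups is the only non-trivial variety of $\ell$-groups whose inverse-free reducts are finitely based; and (ii) a product of two finitely based varieties of $\ell$-groups need not be finitely based, answering a question of Glass, Holland, and McCleary.
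\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{lattice-ordered group}, or \emph{$\ell$-group}, is an algebra $\langle L,\wedge,\vee,\cdot,{}^{-1},\e\rangle$ consisting of a lattice and a group on the same set, such that each map $a\mapsto cad$ preserves the lattice order. Two of its reducts will concern us:
\begin{enumerate}[label=(\roman*)]
\item the \emph{inverse-free reduct} $\langle L,\wedge,\vee,\cdot,\e\rangle$, which is a distributive $\ell$-monoid; and
\item the \emph{semiring reduct} $\langle L,\vee,\cdot,\e\rangle$.
\end{enumerate}
The algebras of the second kind are exactly the \emph{idempotent semifields}, that is, the semirings with idempotent addition whose multiplicative monoid is a group. The basic example is the max-plus algebra $\langle\Z,\max,+,0\rangle$.

An idempotent semifield determines its $\ell$-group, since $a\wedge b=(a^{-1}\vee b^{-1})^{-1}$. It is far less clear how much is retained by its equations. For groups, omitting the inverse loses a great deal: there are metabelian groups that contain free monoids of rank two, so monoid equations cannot distinguish metabelian groups from arbitrary groups. Metcalfe and Santschi~\cite{MS25} showed that no non-trivial class of idempotent semifields is finitely based, that such classes have continuum-many equational theories, and that the theory of all idempotent semifields is co-NP-complete. In this paper, we determine what these equational theories are, and then solve two finite basis problems that lie beyond the scope of their theorem.

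We first fix some terminology. Let $\lang_\ell$, $\lang_d$, and $\lang_s$ be the signatures of $\ell$-groups, their inverse-free reducts, and their semiring reducts, respectively. An inequation $s\le t$ abbreviates the equation $s\vee t\approx t$. We write $\cls{LG}$ for the variety of all $\ell$-groups and, given a subvariety $\cls V$, we write $\cls V^d$ and $\cls V^s$ for the classes of $\lang_d$-reducts and $\lang_s$-reducts of its members. The \emph{equational theory} $\Eq(\cls K)$ of a class $\cls K$ consists of the equations in its signature that hold in all of its members. A \emph{basis} for $\cls K$ is a subset of $\Eq(\cls K)$ that entails all of $\Eq(\cls K)$. The class is \emph{finitely based} if it has a finite basis, and has \emph{finite rank} if it has a basis that uses only finitely many variables.

In Section~\ref{s:lattice}, we show that semiring equations can express every equational property of $\ell$-groups.

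\begin{thmA}
For every $\lang_\ell$-equation $\eps$, an $\lang_s$-equation $\eps^\circ$ can be computed such that each $\ell$-group satisfies $\eps$ if and only if it satisfies $\eps^\circ$. The map $\cls V\mapsto\Eq(\cls V^s)$ is a dual isomorphism from the lattice of varieties of $\ell$-groups onto the lattice of equational theories of classes of idempotent semifields.
\end{thmA}

\noindent
Moreover, $\Eq(\cls V)$ and $\Eq(\cls V^s)$ are always equivalent under polynomial time reductions. Inverses were first eliminated for the single variety $\cls{LG}$ by Colacito, Galatos, Metcalfe, and Santschi~\cite{CGMS22}. Their method was extended in~\cite[Section~3]{MS25} to varieties with a density condition called the product-splitting property, which suffices for counting theories. This condition fails in some varieties (Remark~\ref{r:splitting}), and our method is different. We replace inverses and meets by new variables, and make any error in their values so costly that a counterexample cannot profit from it. The errors are measured using H\"older's theorem.

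In Section~\ref{s:inverse-free}, we solve the finite basis problem for inverse-free reducts. Two cases were known and have opposite answers: $\cls{LG}^d$ is finitely based~\cite[Theorem~2.9]{CGMS22}, whereas the class of inverse-free reducts of Abelian $\ell$-groups is not, as shown by Repnitski\u{\i}~\cite[Theorem~2]{Rep83}. We prove that the first case is the only exception.

\begin{thmB}
Let $\cls V$ be a non-trivial variety of $\ell$-groups. Then $\cls V^d$ is finitely based if and only if $\cls V=\cls{LG}$. In all other cases, $\cls V^d$ does not even have finite rank.
\end{thmB}

In Section~\ref{s:products}, we turn to finite axiomatizability within the class of idempotent semifields, which by Theorem~A is the finite basis problem for varieties of $\ell$-groups. These varieties carry a product operation, given by forming extensions. Glass, Holland, and McCleary~\cite{GHM80} asked whether this operation preserves the property of being finitely based. Their question and its analogue for finite rank appear as Problems~1.10 and~1.9 in the list of Bludov, Glass, Kopytov, and Medvedev~\cite{BGKM09}. We answer both.

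\begin{thmC}
There are two finitely based varieties of $\ell$-groups whose product is not finitely based. However, the product of any two varieties of $\ell$-groups of finite rank has finite rank.
\end{thmC}

Finally, in Section~\ref{s:related}, we adapt Theorem~A to semifields without the constant $\e$ and to semifields with a zero.

\section{The lattice of equational theories}\label{s:lattice}

We refer to~\cite{AF88} for the standard facts about $\ell$-groups recalled here. Let $|a|:=a\vee a^{-1}$, noting that $|a|\ge\e$. A \emph{value} of an element $a\ne\e$ is a convex $\ell$-subgroup $P$ that is maximal among those omitting $a$. Every value is \emph{prime}: if $b\wedge c=\e$, then $b\in P$ or $c\in P$. The \emph{cover} of $P$ is the convex $\ell$-subgroup generated by $P$ and $a$. An $\ell$-group is \emph{normal-valued} if every value is normal in its cover. In this case, the quotient of the cover by the value embeds into the ordered additive group $\R$, by H\"older's theorem. The normal-valued $\ell$-groups form a variety $\cls N$.

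\begin{theorem}[\cite{Hol76}]\label{t:holland}
Every proper subvariety of $\cls{LG}$ is contained in $\cls N$.
\end{theorem}

Our only use of normal values is through the following observation.

\begin{lemma}\label{l:real}
Let $\m H$ be a finitely generated normal-valued $\ell$-group and let $g\in H$ satisfy $g\not\le\e$. Then there is a non-zero $\ell$-group homomorphism $h\colon\m H\to\R$ with $h(g)\ge0$.
\end{lemma}

\begin{proof}
Let $P$ be a value of $g\vee\e$, and let $d$ be the join of the absolute values of the generators. No proper convex $\ell$-subgroup contains $d$, so $P$ extends to a value $M$ of $d$, and the cover of $M$ is $H$. Hence there is a homomorphism $h\colon\m H\to\R$ with kernel $M\neq H$. Since $(g\vee\e)\wedge(g^{-1}\vee\e)=\e$ and $P$ is prime, $g^{-1}\vee\e\in P\subseteq M$. That is, $\max(-h(g),0)=0$.
\end{proof}

Now let $\eps$ be any $\lang_\ell$-equation. In an $\ell$-group, $s\approx t$ is equivalent to $st^{-1}\vee ts^{-1}\le\e$, and inverses can be pushed inwards to the variables. We may therefore assume that $\eps$ is $w\le\e$, where $w$ is built from variables, inverses of variables, and $\e$, using $\cdot$, $\vee$, and $\wedge$. Let $n$ be the number of nodes in the resulting syntax tree. For a node $p$, let $w_p$ be the subterm at $p$, let $n_p$ be its number of nodes, and let $z_p$ be a new variable. We write $z$ for the variable of the root.

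We attach to each node $p$ a product of variables $c_p$, starting with $c_p:=\e$ at the root. If $p$ has left child $q$ and right child $r$, then $c_q:=c_p$, and
\[
c_r:=\begin{cases}c_pz_q&\text{if }w_p=w_qw_r,\\ c_p&\text{otherwise.}\end{cases}
\]
Each node $p$ then contributes one or two pairs of $\lang_s$-terms:
\[
\begin{array}{l@{\qquad}l}
(c_pz_p,\;c_pw_p)&\text{if $w_p$ is a variable or $\e$;}\\[2pt]
(c_pz_px,\;c_p)&\text{if }w_p=x^{-1};\\[2pt]
(c_pz_p,\;c_pz_qz_r)&\text{if }w_p=w_qw_r;\\[2pt]
(c_pz_p,\;c_p(z_q\vee z_r))&\text{if }w_p=w_q\vee w_r;\\[2pt]
(c_p(z_p\vee z_q),\;c_pz_q),\ \ (c_p(z_p\vee z_r),\;c_pz_r)&\text{if }w_p=w_q\wedge w_r.
\end{array}
\]
List these pairs as $(A_1,B_1),\dots,(A_m,B_m)$, where $m\le 2n$. When an assignment into an $\ell$-group is fixed, we do not distinguish between a term and its value. Observe that if each $z_p$ is assigned the value of $w_p$, then $A_j=B_j$ for every $j$. The next lemma is an approximate converse.

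\begin{lemma}\label{l:error}
Fix an assignment into an $\ell$-group, and let $\delta\ge\e$ be an element such that $A_j\le\delta B_j$ for every $j$. Then $z\le\delta^nw$.
\end{lemma}

\begin{proof}
We prove that $c_pz_p\le\delta^{n_p}c_pw_p$ by induction on $n_p$. For a leaf, this is the hypothesis for its pair, multiplied on the right by $x^{-1}$ when $w_p=x^{-1}$. If $w_p=w_qw_r$, then
\[
c_pz_p\le\delta c_rz_r\le\delta^{1+n_r}c_rw_r=\delta^{1+n_r}c_qz_qw_r\le\delta^{1+n_r+n_q}c_pw_qw_r.
\]
In the remaining cases, $c_q=c_r=c_p$. The induction hypothesis and $\delta\ge\e$ then give
\[
\delta c_pz_q\le\delta^{n_p}c_pw_q\quad\text{and}\quad\delta c_pz_r\le\delta^{n_p}c_pw_r.
\]
If $w_p$ is a join, then $c_pz_p$ lies below the join of the two left-hand sides. If $w_p$ is a meet, then $c_pz_p$ lies below each of them. In both cases the claim follows, since multiplication distributes over joins and meets.
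\end{proof}

It remains to combine the conditions $A_j=B_j$ and the conclusion $z\le\e$ into a single semiring equation. Choose further new variables $y_1,\dots,y_m$, and set
\[
\lambda_{2j-1}:=A_jy_j,\qquad\lambda_{2j}:=B_jy_j,\qquad l:=2m,\qquad k:=2n+1.
\]
Let $\eps^*$ be the $\lang_s$-inequation
\[
z\,\lambda_1^k\cdots\lambda_l^k\;\le\;\bigvee_{i=1}^l\lambda_1^k\cdots\lambda_{i-1}^k\,(\e\vee\lambda_i^{2k})\,\lambda_{i+1}^k\cdots\lambda_l^k.
\]
It has size $O(n^4)$ and can be computed from $\eps$ in polynomial time. In $\R$, it says that $z\le k\max_i|\lambda_i|$, so its right-hand side acts like an exact penalty function in linear optimization.

\begin{proposition}\label{p:translation}
Every $\ell$-group that satisfies $\eps^*$ satisfies $\eps$. Every normal-valued $\ell$-group that satisfies $\eps$ satisfies $\eps^*$.
\end{proposition}

\begin{proof}
Extend any assignment of the variables of $\eps$ by giving $z_p$ the value of $w_p$ and $y_j$ the value of $A_j^{-1}$. Then every $\lambda_i$ equals $\e$, and $\eps^*$ reads $w\le\e$. This proves the first claim.

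For the second, suppose that $\eps^*$ fails under some assignment into a normal-valued $\ell$-group, and let $s$ and $t$ be the values of its left- and right-hand sides. Let $\m H$ be the $\ell$-subgroup generated by $z,\lambda_1,\dots,\lambda_l$. It contains $st^{-1}\not\le\e$ and $d:=|\lambda_1|\vee\cdots\vee|\lambda_l|$. By Lemma~\ref{l:real}, there is a non-zero homomorphism $h\colon\m H\to\R$ with $h(s)\ge h(t)$. Subtracting $k\sum_ih(\lambda_i)$ from both sides gives
\[
h(z)\ge k\max_i|h(\lambda_i)|=k\,h(d)\ge0.
\]
Since $h$ does not vanish on all of the generators, $h(z)>0$. Hence $h(d^{-2n}z)\ge h(z)/k>0$, and so $d^{-2n}z\not\le\e$.

On the other hand, $A_jB_j^{-1}=\lambda_{2j-1}\lambda_{2j}^{-1}\le d^2$ for every $j$. Lemma~\ref{l:error}, applied with $\delta=d^2$, yields $d^{-2n}z\le w$. So $w\not\le\e$, and $\eps$ fails.
\end{proof}

\begin{proof}[Proof of Theorem A]
It is decidable whether $\cls{LG}\models\eps$, by~\cite{HM79}. If so, let $\eps^\circ$ be $x\approx x$. Otherwise, let $\eps^\circ:=\eps^*$. In this second case, $\eps$ and $\eps^\circ$ are equivalent in every normal-valued $\ell$-group, by Proposition~\ref{p:translation}. Any other $\ell$-group generates $\cls{LG}$, by Theorem~\ref{t:holland}, so it fails $\eps$ and therefore also fails $\eps^\circ$.

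The map $\cls V\mapsto\Eq(\cls V^s)$ reverses inclusions. It is surjective, since a class of idempotent semifields satisfies the same $\lang_s$-equations as the variety generated by the corresponding $\ell$-groups. Suppose finally that $\Eq(\cls V^s)\subseteq\Eq(\cls U^s)$. If $\cls V\models\eps$, then $\cls V\models\eps^\circ$, so $\cls U\models\eps^\circ$, and hence $\cls U\models\eps$. Therefore $\cls U\subseteq\cls V$.
\end{proof}

\begin{corollary}\label{c:transfer}
Let $\cls V$ be any variety of $\ell$-groups.
\begin{enumerate}[label=\rm(\alph*)]
\item $\cls V$ is defined relative to $\cls{LG}$ by $\lang_s$-equations, and finitely many suffice if and only if $\cls V$ is finitely based.
\item An $\ell$-group belongs to $\cls V$ if and only if its semiring reduct is a homomorphic image of a subsemiring of a member of $\cls V^s$.
\item $\Eq(\cls V)$ and $\Eq(\cls V^s)$ are polynomial time many-one equivalent.
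\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply $\eps\mapsto\eps^\circ$ to a basis for $\cls V$, and recall that $\cls{LG}$ is finitely based. Part (b) follows from (a), since equations are preserved by subalgebras and homomorphic images. For (c), every $\lang_s$-equation is already an $\lang_\ell$-equation. If $\cls V\ne\cls{LG}$, then $\eps\mapsto\eps^*$ is a reduction in the other direction. If $\cls V=\cls{LG}$, then both theories are co-NP-complete, by~\cite[Theorem~8.3]{GM16} and~\cite[Section~4]{MS25}.
\end{proof}

\begin{remark}
Every known fact about the lattice of varieties of $\ell$-groups now applies to the equational theories of classes of idempotent semifields. For example, these theories form a distributive lattice. The least theory has a unique cover, namely $\Eq(\cls N^s)$. By a theorem of Holland and Medvedev~\cite{HM94}, uncountably many theories are maximal among those that omit $xy\approx yx$.
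\end{remark}

\section{The finite basis problem for inverse-free reducts}\label{s:inverse-free}

Every non-trivial proper subvariety of $\cls{LG}$ contains $\Z$ and is contained in $\cls N$. To prove Theorem~B, we construct for each $n$ a totally ordered commutative monoid that satisfies all $\lang_d$-equations in $n$ variables that hold in $\Z$, but fails an $\lang_d$-equation that holds in $\cls N$. Repnitski\u{\i}'s theorem~\cite{Rep83} concerns only the equations of $\Z$. Here we need equations that remain valid without commutativity, and these come from linear systems that have no non-zero solution, even when all inequalities are read weakly.

\begin{lemma}\label{l:valid}
Let $(u_1,v_1),\dots,(u_l,v_l)$ be pairs of monoid terms over a finite set of variables $Y$. Suppose that the only assignment $h\colon Y\to\langle\R,+,0\rangle$ satisfying $h(u_i)\le h(v_i)$ for all $i$ is the zero assignment. Then, for distinct variables $x_1,\dots,x_l\notin Y$,
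\[
\cls N\models\bigwedge_{i=1}^lv_ix_i\le\bigvee_{i=1}^lu_ix_i.
\]
\end{lemma}

\begin{proof}
In any $\ell$-group,
\[
\Bigl(\bigwedge_iv_ix_i\Bigr)\Bigl(\bigvee_ju_jx_j\Bigr)^{-1}=\bigwedge_{i,j}v_ix_ix_j^{-1}u_j^{-1}\le\bigwedge_iv_iu_i^{-1}.
\]
So a failure of the inequation in a member of $\cls N$ yields $\bigwedge_iv_iu_i^{-1}\not\le\e$. Lemma~\ref{l:real}, applied to the $\ell$-subgroup generated by the values of the variables in $Y$, then provides a non-zero assignment $h$ with $h(u_i)\le h(v_i)$ for all $i$.
\end{proof}

Fix $n\ge3$ and let $m:=12n+1$. Consider the directed grid on the torus $(\Z/m\Z)^2$, with edges
\[
a_{i,j}\colon(i,j)\to(i+1,j)\quad\text{and}\quad b_{i,j}\colon(i,j)\to(i,j+1).
\]
For a positive integer $k$, to be chosen below, let $E$ consist of these edges and further symbols $t_1,\dots,t_k$. Let $\Gamma$ be the free Abelian group on $E\cup\{g\}$, where $g$ is one more symbol. We write elements of $\Gamma$ as $cg+w$, where $c\in\Z$ and $w$ is an integer combination of members of $E$, and let $\|w\|$ be the sum of the absolute values of the coefficients of $w$.

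The \emph{boundary} of an edge is its head minus its tail. Setting $\partial g=\partial t_j=0$ extends this to a homomorphism $\partial$ from $\Gamma$ to the free Abelian group on the vertices. The \emph{faces}
\[
f_{i,j}:=a_{i,j}+b_{i+1,j}-a_{i,j+1}-b_{i,j}
\]
have zero boundary and satisfy $\sum_{i,j}f_{i,j}=0$. We will order short elements of $\Gamma$ in such a way that every face is positive. No linear functional can do this, but one can be found once the torus is cut open.

Assign to each vertex $p$ a real number $\varphi(p)\in(0,\frac14)$, so that these numbers and $1$ are linearly independent over $\Q$, and extend $\varphi$ additively. Let $\tau_j:=\frac12(\frac23)^{j-1}$ for $j\ge1$. Consider the following two sets, neither of which depends on $k$:
\begin{itemize}
\item the set $J$ of numbers $\varphi(\partial w)$, where $w$ is an integer combination of edges with $\|w\|\le24$ and $\partial w\ne0$;
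\item the set $K$ of sums of $36$ members of $\{0,\pm1,\pm\tau_1,\pm\tau_2,\dots\}$, with repetitions allowed.
\end{itemize}
The set $J$ is finite and consists of irrational numbers, while $K$ is compact and consists of rational numbers. Hence there is an $\eta>0$ such that $|\alpha+\beta|\ge\eta$ for all $\alpha\in J$ and $\beta\in K$. Choose $k$ so large that
\[
48m\tau_k<\eta\quad\text{and}\quad2m\tau_k\le\tfrac14.
\]

Define a homomorphism $\mu\colon\Gamma\to\R$ by $\mu(g):=1$, $\mu(t_j):=\tau_j$, and $\mu(\xi):=\varphi(\partial\xi)$ for each edge $\xi$. For $r\in\Z/m\Z$, let $\nu_r\colon\Gamma\to\Z$ be the homomorphism that sends $b_{i,j}$ to the least non-negative residue of $i-r-1$ modulo $m$, and sends the other generators to $0$. Finally, set
\[
\mu_r:=\mu+2\tau_k\nu_r.
\]
Then $|\mu_r(\xi)|\le\frac12$ for all $\xi\in E$, and $\mu_r(f_{i,j})=2\tau_k$ whenever $i\ne r$. Let us say that an element of $\Gamma$ \emph{avoids} $r$ if the coefficient of $a_{r,j}$ in it is zero for every $j$.

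\begin{lemma}\label{l:sign}
Suppose that $\gamma=cg+w$ avoids both $r$ and $r'$, and that $|c|\le12$ and $\|w\|\le24$. Then $\mu_r(\gamma)$ and $\mu_{r'}(\gamma)$ are both negative, both zero, or both positive.
\end{lemma}

\begin{proof}
If $\partial\gamma\ne0$, then $\mu(\gamma)\in J+K$, so $|\mu(\gamma)|\ge\eta$. Both $\mu_r(\gamma)$ and $\mu_{r'}(\gamma)$ differ from $\mu(\gamma)$ by at most $48m\tau_k<\eta$, and so have its sign.

Suppose now that $\partial\gamma=0$ and $r\ne r'$. We show that $\nu_r(\gamma)=\nu_{r'}(\gamma)$. Deleting all the edges $a_{r,j}$ and $a_{r',j}$ splits the torus into two cylinders, and the edge part of $w$ is the sum of its restrictions to these cylinders. Let $w'$ be one of the restrictions. The cylinders have no common vertex, so $\partial w'=0$.

On each cylinder, $\nu_r-\nu_{r'}$ vanishes on the edges $a_{i,j}$ and is constant on the edges $b_{i,j}$. It therefore suffices to show that $\sigma_j=0$ for every $j$, where $\sigma_j$ is the sum over $i$ of the coefficients of $b_{i,j}$ in $w'$. Adding up the coefficients of $\partial w'$ at all the vertices with second coordinate $j$ gives $\sigma_{j-1}-\sigma_j=0$. So the $m$ integers $\sigma_j$ are equal. Since $\|w'\|\le24<m$, they are all zero.
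\end{proof}

Let $\m T$ be the totally ordered monoid $[0,6]\cup\{\infty\}$, in which any sum exceeding $6$ is replaced by $\infty$. The natural map $\pi\colon\R^{\ge0}\to T$ is a surjective $\lang_d$-homomorphism. Since $\R$ and $\Z$ satisfy the same equations, $\m T$ satisfies every $\lang_d$-equation that holds in $\Z$.

Consider the submonoid
\[
S:=\{cg+w\in\Gamma\mid\|w\|\le c\},
\]
noting that $\mu_r(cg+w)\ge c/2$ for all of its elements and all $r$. Call $cg+w\in S$ \emph{long} if $c>12$. Then $\pi\mu_r$ sends every long element to $\infty$. The set $S_r$ of elements of $S$ that are long or avoid $r$ is a submonoid of $S$. Each element of $S$ belongs to $S_r$ for all but at most $12$ values of $r$, so any $n$ elements of $S$ lie in a common $S_r$. For $s,s'\in S$, choose $r$ with $s,s'\in S_r$, and define
\[
s\preceq s'\ :\Longleftrightarrow\ \pi\mu_r(s)\le\pi\mu_r(s').
\]
This does not depend on the choice of $r$. Indeed, if $s$ is not long, then Lemma~\ref{l:sign} applied to $s-6g$ shows that the choice does not affect whether $\pi\mu_r(s)=\infty$, and similarly for $s'$. If neither element is long, then the lemma applies also to $s-s'$.

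Any three elements lie in a common $S_r$, so $\preceq$ is a total preorder that is preserved by addition. Identifying $s$ with $s'$ whenever $s\preceq s'\preceq s$ produces a totally ordered commutative monoid $\m M_n$, which we regard as an $\lang_d$-algebra.

\begin{proposition}\label{p:local}
The algebra $\m M_n$ satisfies every $\lang_d$-equation in at most $n$ variables that holds in $\Z$, but it does not satisfy $\Eq(\cls N^d)$.
\end{proposition}

\begin{proof}
Any $n$ elements of $\m M_n$ lie in the image of some $S_r$. This image is a subalgebra, and $\pi\mu_r$ induces an embedding of it into $\m T$. This proves the first claim.

For the second, take variables $z$ and $y(\xi)$, for $\xi\in E$, and consider the following pairs $(u,v)$ of monoid terms:
\begin{enumerate}[label=(\arabic*)]
\item $(\e,\;y(\xi))$ and $(y(\xi),\;z^2)$, for $\xi\in E$;
\item $(z^4,\;y(t_1)^3)$;
\item $(z\,y(t_j),\;y(t_{j+1})^2)$, for $1\le j<k$;
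\item $(y(t_k)\,y(a_{i,j+1})\,y(b_{i,j}),\;z\,y(a_{i,j})\,y(b_{i+1,j}))$, for all $i,j$.
\end{enumerate}
Suppose that a real assignment $h$ satisfies $h(u)\le h(v)$ for all of these pairs, and write $h_\xi:=h(y(\xi))-h(z)$. By (1), $|h_\xi|\le h(z)$ for all $\xi$. By (2) and (3), $h(z)\le3\cdot2^{k-1}h_{t_k}$. Summing the inequalities from (4) gives $m^2h_{t_k}\le0$. Hence $h(z)=0$, and $h$ is the zero assignment. So the inequation associated with these pairs in Lemma~\ref{l:valid} belongs to $\Eq(\cls N^d)$.

Now evaluate in $S$, assigning $g$ to $z$ and $g+\xi$ to $y(\xi)$. Let $\bar u$ and $\bar v$ be the values of the terms in one of the pairs. Then $\bar u=cg+w$ with $c+\|w\|\le6$, so $6g-\bar u\in S$. Assign this element to the variable $x$ that Lemma~\ref{l:valid} attaches to the pair. Then $ux$ has value $6g$, and $vx$ has value $6g+(\bar v-\bar u)$. The difference $\bar v-\bar u$ is one of
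\[
g+\xi,\qquad g-\xi,\qquad3t_1-g,\qquad2t_{j+1}-t_j,\qquad f_{i,j}-t_k.
\]
In each case, $\mu_r(\bar v-\bar u)>0$ for any $r$ that $\bar v-\bar u$ avoids. So the value of $vx$ lies strictly above $6g$ in $\m M_n$. As this holds for every pair, the inequation fails in $\m M_n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By~\cite[Theorem~2.9]{CGMS22}, the finitely many axioms for distributive $\ell$-monoids form a basis for $\cls{LG}^d$. If $\cls V$ is non-trivial and proper, then $\Z\in\cls V\subseteq\cls N$. For each $n\geq 3$, Proposition~\ref{p:local} shows that $\m M_n$ satisfies all the equations of $\cls V^d$ in at most $n$ variables, but does not satisfy $\Eq(\cls V^d)$. Hence $\cls V^d$ has no basis in finitely many variables.
\end{proof}

\section{The finite basis problem for products}\label{s:products}

Given varieties of $\ell$-groups $\cls U$ and $\cls V$, their \emph{product} $\cls{UV}$ consists of the $\ell$-groups $\m L$ that have an $\ell$-ideal (a normal convex $\ell$-subgroup) $\m K\in\cls U$ with $\m L/\m K\in\cls V$. This class is again a variety; see~\cite{Mar74,GHM80}. We obtain a basis for it from Holland's theorem that varieties are torsion classes.

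\begin{theorem}[\cite{Hol79}]\label{t:torsion}
If a family of convex $\ell$-subgroups of an $\ell$-group is contained in a variety $\cls U$, then the convex $\ell$-subgroup that it generates belongs to $\cls U$.
\end{theorem}

\begin{proposition}\label{p:rank}
If $\cls U$ has a basis in $r$ variables and $\cls V$ has a basis in $s$ variables, then $\cls{UV}$ is defined relative to $\cls{LG}$ by equations in $r+s$ variables.
\end{proposition}

\begin{proof}
Write the equations of the two bases as $u(y_1,\dots,y_r)\approx\e$ and $v(x_1,\dots,x_s)\approx\e$, respectively. In an $\ell$-group $\m L$, the elements obtained by evaluating the terms $v$ form a set that is closed under conjugation. So the convex $\ell$-subgroup $\m K$ that they generate is the least $\ell$-ideal with quotient in $\cls V$, and $\m L\in\cls{UV}$ if and only if $\m K\in\cls U$.

By Theorem~\ref{t:torsion}, this holds if and only if each of these elements generates a convex $\ell$-subgroup that belongs to $\cls U$. The convex $\ell$-subgroup generated by $b$ is the union of the intervals $[\,|b|^{-n},|b|^n\,]$ for $n\ge1$. Hence $\cls{UV}$ is defined by the equations
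\[
u\bigl((y_1\wedge|v|^n)\vee|v|^{-n},\dots,(y_r\wedge|v|^n)\vee|v|^{-n}\bigr)\approx\e,
\]
where $u$ and $v$ range over the two bases and $n\ge1$.
\end{proof}

To show that the exponent $n$ cannot always be bounded, we construct a term that takes exactly two values in a certain totally ordered group. Let us write $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$.

Let $H$ be the integral Heisenberg group, generated by $p$ and $q$, with $a:=[p,q]$ central. The homomorphism $\chi\colon H\to\Q^{>0}$ with $\chi(p)=2$ and $\chi(q)=3$ has kernel $\langle a\rangle$. Form the semidirect product $G:=\Q\rtimes H$, in which conjugation by $x\in H$ multiplies $\Q$ by $\chi(x)$, and extend $\chi$ to $G$ through the projection onto $H$. Then $a$ is central in $G$, and $\chi$ has kernel $D:=\Q\times\langle a\rangle$. The projection $\nu\colon D\to\Q$ satisfies $\nu(b^x)=\chi(x)\nu(b)$ for all $b\in D$ and $x\in G$.

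Declare an element $x$ to be strictly positive if $\chi(x)>1$, or $x\in D$ and $\nu(x)>0$, or $x=a^l$ with $l>0$. This defines a totally ordered group $\m G$ in which $D$ is convex and $a$ is the least strictly positive element. Consider the $\lang_\ell$-terms
\[
d:=|[x,y]|,\qquad\rho:=|z^xz^{-2}|\vee|z^yz^{-3}|\vee|[d,x]|^2,\qquad v:=(d\rho^{-1}\wedge zd^{-4})\vee\e.
\]

\begin{lemma}\label{l:twovalues}
The values taken by $v$ in $\m G$ are exactly $\e$ and $a$.
\end{lemma}

\begin{proof}
Assigning $\e$ to every variable gives $v=\e$. Assigning $p$ to $x$, $q$ to $y$, and $1\in\Q$ to $z$ gives $d=a$, $\rho=\e$, and $v=a$.

Consider any assignment with $v>\e$. Then $\e\le\rho<d$, $d^4<z$, and $v\le d$. Since $d\in D$ and $D$ is convex, $z^xz^{-2}\in D$. But $\chi(z^xz^{-2})=\chi(z)^{-1}$, so $z\in D$. If $\nu(z)=0$, then $z$ is central and $z=|z^xz^{-2}|<d<z$, a contradiction. So $\nu(z)>0$. Applying $\nu$ to the inequalities $d^4<z$ and $\rho<d$ yields $4\nu(d)\le\nu(z)$ and
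\[
|\chi(x)-2|\,\nu(z)\le\nu(d),\qquad|\chi(y)-3|\,\nu(z)\le\nu(d),\qquad2|\chi(x)-1|\,\nu(d)\le\nu(d).
\]
The first of the displayed inequalities gives $|\chi(x)-2|\le\frac14$, so the third forces $\nu(d)=0$. It follows that $\chi(x)=2$ and $\chi(y)=3$. The projections of $x$ and $y$ onto $H$ therefore lie in $p\langle a\rangle$ and $q\langle a\rangle$, and $[x,y]$ projects to $a$. Since $\nu(d)=0$, we have $[x,y]\in\langle a\rangle$, and hence $d=a$. So $\e<v\le a$, that is, $v=a$.
\end{proof}

\begin{remark}\label{r:splitting}
The \emph{product-splitting property} of~\cite{MS25} requires that a variety satisfy $\e\le u\vee st$ if and only if it satisfies $\e\le u\vee sw\vee w^{-1}t$, where $w$ is a new variable. It fails for the variety generated by $\m G$. Take $u=s=v^{-1}$ and $t=\e$. The first inequation fails in $\m G$, but the second holds, since no assignment satisfies $\e<w<v$.
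\end{remark}

Let $\cls V_0$ be the variety of $\ell$-groups defined by $v\approx\e$, and let $\cls W$ be the variety of \emph{weakly Abelian} $\ell$-groups, defined by $|x|^y\le|x|^2$.

\begin{proposition}\label{p:product}
The variety $\cls W\cls V_0$ is not finitely based.
\end{proposition}

\begin{proof}
It suffices to find $\ell$-groups $\m L_n\notin\cls W\cls V_0$, for $n\ge1$, with an ultraproduct in $\cls W\cls V_0$.

Let $\m B_n$ be the Abelian $\ell$-group, under pointwise operations, of all functions $f\colon G\to\R$ satisfying $f(ag)=2^{1/n}f(g)$ for every $g\in G$. It is non-trivial, since $a$ has infinite order. Because $a$ is central, $f^x(g):=f(xg)$ defines an action of $G$ on $\m B_n$ by $\ell$-group automorphisms, in which $f^a=2^{1/n}f$. Let $\m L_n:=\m B_n\rtimes\m G$, where an element is positive if it is a positive element of $\m B_n$ or its image in $\m G$ is strictly positive. Then $\m L_n$ is an $\ell$-group that has $\m G$ as an $\ell$-subgroup and $\m B_n$ as an $\ell$-ideal with quotient $\m G$.

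Any $\ell$-ideal of $\m L_n$ with quotient in $\cls V_0$ contains $a$, by Lemma~\ref{l:twovalues}, and so contains $B_n$, by convexity. If $0<f\in B_n$, then conjugation by $a^{2n}$ sends $f$ to $4f\not\le2f$. The ideal is therefore not weakly Abelian, and $\m L_n\notin\cls W\cls V_0$.

Now let $\m L$ and $\m B$ be the ultraproducts of the $\m L_n$ and the $\m B_n$ over a non-principal ultrafilter, and identify $a$ with the corresponding constant sequence. Then $\m L/\m B$ is an ultrapower of $\m G$. In this ultrapower, $a$ is still central and is still the least strictly positive element, and $v$ takes only the values $\e$ and $a$. Hence $K:=\bigcup_{l\in\Z}Ba^l$ is an $\ell$-ideal of $\m L$ with $\m L/\m K\in\cls V_0$.

It remains to check that $x^y\le x^2$ for all $x,y\in K$ with $x\ge\e$. If $x\notin B$, then $x\in Ba^l$ for some $l>0$, so $x^y\in Ba^l$ lies below $x^2\in Ba^{2l}$. If $x\in B$, represent it by a sequence of functions $f_n\ge0$, and let $y\in Ba^l$. Then $x^y$ is represented by the functions $2^{l/n}f_n$, and $2^{l/n}f_n\le2f_n$ for all $n\ge|l|$. So $\m K\in\cls W$ and $\m L\in\cls W\cls V_0$.
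\end{proof}

Theorem~C follows from Propositions~\ref{p:rank} and~\ref{p:product}, since $\cls W$ and $\cls V_0$ are each defined relative to $\cls{LG}$ by a single equation.

\section{Related structures}\label{s:related}

Idempotent semifields are also studied without the constant $\e$, or with an added zero; see~\cite[Section~5]{MS25}. Theorem~A extends to both settings. Given an $\lang_\ell$-equation $\eps$, write $\eps^\circ$ as $s\approx t$, and let $u$ be a non-empty product of variables that includes every variable of $\eps^\circ$. Then $us\approx ut$ is equivalent to $\eps$ in every $\ell$-group. After multiplying out, both sides are joins of non-empty products of variables, so $\e$ can be deleted. Hence Theorem~A holds for the signature $\{\vee,\cdot\}$, and for every signature between this one and $\lang_\ell$.

For an $\ell$-group $\m L$, let $\m L_0$ be its semiring reduct with a new least element $0$ that is absorbing for multiplication and is named by a constant. Both $us$ and $ut$ evaluate to $0$ whenever one of their variables does. So $\m L\models\eps$ if and only if $\m L_0\models us\approx ut$.

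Conversely, consider any equation in the signature with $0$. If some subset of its variables is replaced by $0$, then each side simplifies to $0$ or to an $\lang_s$-term, in a way that does not depend on $\m L$. The equation holds in $\m L_0$ precisely when, for every such subset, either both sides become $0$ or they become an $\lang_s$-equation that holds in $\m L$. It follows that the equational theories of non-empty classes of idempotent semifields with zero also form a lattice dually isomorphic to the lattice of varieties of $\ell$-groups. Here the trivial variety corresponds to the theory of the two-element Boolean semiring.

\end{document}
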